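\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\vp}{\varphi}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Polynomially Integrable Hypersurfaces]{Locally Polynomially Integrable Hypersurfaces and Steiner Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

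\begin{abstract}
A smooth hypersurface in $\R^n$ with definite second fundamental form is locally polynomially integrable if the volume of the base of a small cap is a polynomial in the height of the cap. Agranovsky conjectured that only quadrics in odd-dimensional spaces have this property. We disprove the conjecture for every odd $n\ge 3$ and find the statements that replace it. Every such hypersurface is algebraic of degree at most $2^{n-1}$, and this bound is attained. The property is projectively invariant and is characterized by the homological triviality of a vanishing cycle. In $\R^3$ it holds exactly for quadrics and Steiner quartics. One of our tools is a projective transition formula for the Radon transform.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a connected $C^\infty$ hypersurface in $\R^n$, $n\ge3$, not necessarily closed, whose second fundamental form is definite at every point. We call such hypersurfaces {\it strongly convex}. Given $a\in M$, move the tangent hyperplane at $a$ a small distance $s>0$, so that it cuts off a cap around $a$, and set
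\begin{equation}\label{A}
A(a,s)=\text{the $(n-1)$-dimensional volume of the base of this cap}.
\end{equation}
This is the hyperplane Radon transform of the characteristic function of a convex set bounded by $M$ near $a$. Following Agranovsky \cite{Ag20}, we say that $M$ is {\it locally polynomially integrable} if, for every $a\in M$, the function $A(a,\cdot)$ agrees with a polynomial for small $s>0$. Since $A(a,s)\sim c\,s^{(n-1)/2}$ with $c>0$, the dimension $n$ must be odd. For odd $n$, examples are given by ellipsoids, elliptic paraboloids, and sheets of two-sheeted hyperboloids.

\begin{conjecture}\label{conj} {\rm (Agranovsky \cite{Ag20})}
Every locally polynomially integrable hypersurface is contained in a quadric.
\end{conjecture}

The question comes from Newton's lemma on ovals and from Arnold's problems on smooth bodies whose cut-off volume is an algebraic function of the hyperplane \cite[Problems 1987-14, 1988-13, 1990-27]{Ar}; see the survey \cite{ABKVY}. For compact convex bodies the situation is now understood. Vassiliev \cite{V15} excluded even dimensions. The work of Agranovsky \cite{Ag18} and of Koldobsky, Merkurjev, and Yaskin \cite{KMY} shows that smooth bodies with polynomial section functions are ellipsoids, and Boman \cite{Bo} found another approach to this fact through moments. Recently Shan \cite{Sh} proved that odd-dimensional ellipsoids are the only algebraically integrable smooth convex bodies.

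These theorems concern a closed hypersurface and all of its sections. Much less is known about a piece of a hypersurface. A partial result toward Conjecture \ref{conj}, which we do not use, is given in \cite{Ag20}; see also \cite[Section 5]{ABKVY}. Local and non-compact versions of Arnold's problem were considered by Vassiliev \cite{V02, V19} and Artemov \cite{Art}, who found examples and obstructions for hypersurfaces known in advance to be algebraic.

We obtain the following results, in which $n$ is odd.

\smallskip
\noindent{\bf 1.} Conjecture \ref{conj} is false for every $n\ge3$, even if $M$ is the whole boundary of an unbounded convex set (Theorem \ref{counter}). The simplest local counterexample is the surface
\begin{equation}\label{ros}
x_3=x_1^2+(x_2-x_1^2)^2 .
\end{equation}

\noindent{\bf 2.} Every locally polynomially integrable hypersurface is algebraic of degree at most $2^{n-1}$, and the bound is sharp. An algebraic strongly convex hypersurface is locally polynomially integrable if and only if the boundary of a small cap is homologous to zero in the desingularized complex hyperplane section. The class does not become larger if $A(a,s)$ is only required to be algebraic in $s$ for each $a$ (Theorem \ref{main}).

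\smallskip
\noindent{\bf 3.} A strongly convex surface in $\R^3$ is locally polynomially integrable if and only if it lies on a quadric or on a Steiner surface (Theorem \ref{three}).
\smallskip

One of our tools was suggested by the paper of Rubin \cite{Ru}. There, planes in $\R^n$ are lifted to linear subspaces of $\R^{n+1}$. The rays of $\R^{n+1}$ can then be cut by a hyperplane, a sphere, or a hyperboloid, and the three resulting Radon transforms differ only by explicit weights. We allow an arbitrary normalization of the rays and observe that the weights cancel for the $n$th derivative of \eqref{A}. This is the transition formula \eqref{trans}, and it serves three purposes. A polynomial normalization produces the counterexamples. A projective map turns them into boundaries of convex sets. In the complex domain, the same cancellation removes the pole at infinity, so that $\partial_s^nA$ is a period of a {\it compact} variety.

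Several other ingredients have predecessors. Picard--Lefschetz theory was brought into this subject by Vassiliev \cite{V02}. Together with semisimplicity of the monodromy, it is also used by Shan \cite{Sh}, and we claim no novelty for this combination, which appears in Lemma \ref{mono} and Lemma \ref{per}(i). Deducing algebraicity from a linear bound for orders of vanishing is a familiar device; see Izumi \cite{Iz} for analytic germs. The new step is that section volumes supply such a bound, with the sharp slope. The end of the proof of Theorem \ref{three} is a variant of the Kronecker--Castelnuovo theorem on surfaces with reducible tangent sections \cite{Ca}. Smooth surfaces with trivial vanishing cycles were studied by Zak \cite{Za}.

\subsection*{Some Notation}

From now on, $n\ge3$ is odd and $d=n-1$. The standard basis of $\R^{n+1}$ is $e_1,\dots,e_{n+1}$, and $p\cdot X=\sum p_jX_j$ for real or complex vectors. If $f$ is smooth for $s\ge0$, then $\hat f$ is its Taylor series in $s$ at $s=0$. The series is called algebraic if $\Psi(s,\hat f)=0$ for some nonzero polynomial $\Psi$. Homology is taken with rational coefficients. The facts that we need from algebraic geometry are collected in the Appendix.

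\section{Small Caps and the Transition Formula}

\subsection{Lifting and Moments}

Near any of its points, $M$ is a graph $x_n=\vp(u)$ in suitable Cartesian coordinates, where $u$ runs over an open ball $B\subset\R^d$ and the Hessian of $\vp$ is positive definite. We identify points of the graph with points of $B$ and set
\[
X^0(u)=(u,\vp(u),1)\in\R^{n+1},\qquad D_p=\{u\in B:\ p\cdot X^0(u)\ge0\}.
\]
Let $\cP$ be the open cone of all $p\in\R^{n+1}$ such that $p_n<0$ and $D_p$ is compact with nonempty interior. For $p\in\cP$, zero is a regular value of the strictly concave function $p\cdot X^0$. Hence, for $g\in C^\infty(B)$, the functions
\[
I_g(p)=\int_{D_p}g(u)\,du,\qquad I=I_1,
\]
are smooth on $\cP$ and homogeneous of degree $0$.

We write $t=p_{n+1}$. On the slice $p_n=-1$ we use coordinates $(a,s)$, where $a\in B$, $s>0$, and
\begin{equation}\label{coord}
p=(\xi,-1,t),\qquad \xi=\nabla\vp(a),\qquad t=\vp(a)-\xi\cdot a+s .
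\end{equation}
Thus $\partial_t=\partial_s$, and $s=0$ gives the covector $p_a$ of the tangent hyperplane at $a$. Since $D_p$ is the projection of the base of the cap,
\begin{equation}\label{AI}
I(a,s)=\sigma^{-1}A(a,s/\sigma),\qquad \sigma=\sqrt{1+|\xi|^2}.
\end{equation}
We may therefore work with $I$ in place of $A$.

\begin{lemma}\label{mom} Let $g\in C^\infty(B)$.

\noindent{\rm (i)} If $P$ is a homogeneous polynomial of degree $m$ on $\R^{n+1}$, then
\begin{equation}\label{mom1}
P(\partial_p)\,I=\partial_t^m I_{P(X^0)} .
\end{equation}

\noindent{\rm (ii)} The function $I_g(a,s)$ is smooth up to $s=0$. It is analytic up to $s=0$ if $\vp$ and $g$ are analytic.

\noindent{\rm (iii)} If $g$ is real and vanishes at $a$ to finite order $k\ge0$, then $I_{g^2}(a,s)\sim c\,s^{k+d/2}$ as $s\to0$, with $c>0$.
\end{lemma}

\begin{proof}
We have $\partial_{p_j}I_g=\int g\,X^0_j\,\delta(p\cdot X^0)\,du=\partial_tI_{gX^0_j}$, and iteration gives (i). By the Morse lemma with parameters, there are local coordinates $v$ centered at $a$ in which $p\cdot X^0=s-|v|^2$. Hence
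\[
I_g(a,s)=s^{d/2}\int_{|v|\le1}\tilde g(a,\sqrt s\,v)\,dv,
\]
where $\tilde g$ is $g$ times a positive Jacobian. The integral is a smooth (respectively, analytic) function of $(a,\sqrt s)$ which is even in $\sqrt s$. Since $d/2$ is an integer, (ii) follows. For (iii), we replace $g$ by $g^2$ and keep the lowest homogeneous term of the integrand, which is a positive multiple of the square of a nonzero form of degree $k$.
\end{proof}

\subsection{The Transition Formula}

By a {\it lift} of the graph we mean a map
\[
X(v)=\rho(v)\,X^0(u(v)),\qquad v\in\Omega\subset\R^d,
\]
where $\rho>0$ is smooth and $v\mapsto u(v)$ is a diffeomorphism of $\Omega$ onto $B$. For instance, $\rho=(1\pm|x|^2)^{-1/2}$, where $x=(u,\vp(u))$, gives the spherical and hyperbolic normalizations of \cite{Ru}. Define $N_X(v)\in\R^{n+1}$ by
\begin{equation}\label{N}
N_X\cdot y=\det(y,X,\partial_1X,\dots,\partial_dX),\qquad y\in\R^{n+1}.
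\end{equation}

\begin{theorem}\label{transition}
For every lift $X$ and every $p\in\cP$ with $p_n=-1$,
\begin{equation}\label{trans}
\int_\Omega\delta^{(n-1)}(p\cdot X(v))\,N_X(v)\,dv=\pm(\partial_t^nI)(p)\;p .
\end{equation}
\end{theorem}

\begin{proof}
Multiplication of $X$ by a positive function $\rho$ multiplies $N_X$ by $\rho^n$. By the homogeneity of $\delta^{(n-1)}$, it multiplies $\delta^{(n-1)}(p\cdot X)$ by $\rho^{-n}$. A change of parameter affects only the sign of the integral. Thus we may take $X=X^0$. Put $f=p\cdot X^0=t+\xi\cdot u-\vp$. Then
\[
\pm N_{X^0}=(\nabla\vp,\,-1,\,\vp-u\cdot\nabla\vp)=p+(-\nabla f,\;0,\;u\cdot\nabla f-f).
\]
The term $p$ gives the right-hand side of \eqref{trans}. The distribution $E=\delta^{(n-2)}(f)$ has compact support in $B$, and
\[
\delta^{(n-1)}(f)\,\nabla f=\nabla E,\qquad f\,\delta^{(n-1)}(f)=-(n-1)E .
\]
Hence the remaining terms contribute $-\int\nabla E\,du=0$ and
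\[
\int\big(u\cdot\nabla E+(n-1)E\big)\,du=(-d+n-1)\int E\,du=0. \qedhere
\]
\end{proof}

\begin{definition}
We say that $M$ satisfies {\it condition $(*)$} if every point of $M$ has a graph neighborhood for which $\partial_t^nI\equiv0$ on $\cP$.
\end{definition}

By \eqref{AI}, this means that for all caps contained in a small neighborhood, $A(a,s)$ is a polynomial in $s$ of degree at most $n-1$. In particular, $(*)$ does not depend on the coordinates and implies local polynomial integrability.

\begin{corollary}\label{proj}
If $M$ satisfies $(*)$ and a projective transformation maps $M$ into $\R^n$, then the image is strongly convex and satisfies $(*)$.
\end{corollary}

\begin{proof}
Let the transformation be given by a matrix $T\in GL(n+1,\R)$. Locally, after replacing $T$ by $-T$ if necessary, $TX^0$ is a lift of the image. We have
\[
p\cdot TX^0=(T^{\top}p)\cdot X^0,\qquad N_{TX^0}=(\det T)\,(T^\top)^{-1}N_{X^0}.
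\]
By the first equality, nondegenerate maxima of the functions $p\cdot X$, and the small caps around them, correspond to each other. By both equalities, the vanishing of the integral in \eqref{trans} is preserved.
\end{proof}

\subsection{Quadratic Lifts and Counterexamples}

\begin{theorem}\label{quad}
Suppose that, near each of its points, a strongly convex hypersurface $M$ has a lift whose components are polynomials of degree at most $2$. Then $M$ satisfies $(*)$.
\end{theorem}

\begin{proof}
In \eqref{N} we may replace the column $X$ by $X-\frac12\sum v_j\partial_jX$. This column and the $d$ columns $\partial_jX$ have degree at most $1$. Hence $N_X$ is a polynomial of degree at most $n$.

If $B$ is small, then every $p\in\cP$ with $p_n=-1$ is close to the tangent covector at the center of $B$. By strong convexity, $p\cdot X(v)=r-Q(v-v_p)$, where $Q$ is a positive definite quadratic form and $r>0$. The cap corresponds to the solid ellipsoid $Q(v-v_p)\le r$, and the left-hand side of \eqref{trans} equals
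\[
\frac{d^n}{dr^n}\int_{Q(w)\le r}N_X(v_p+w)\,dw ,
\]
with $Q$ and $v_p$ held fixed. Monomials in $w$ of odd degree integrate to zero. A monomial of degree $2j\le n$ gives a multiple of $r^{j+d/2}$. Because $n$ is odd, $j+d/2$ is an integer not exceeding $n-1$, and the derivative vanishes.
\end{proof}

\begin{example}
The paraboloid has the lift $(v,|v|^2,1)$. The other strongly convex quadrics are locally its projective images, so they also have quadratic lifts.

The surface \eqref{ros}, which is the graph of a function of Rosenbrock type, has the lift $(v_1,\,v_2+v_1^2,\,v_1^2+v_2^2,\,1)$. Here the conclusion can be checked by hand. The substitution $u=(v_1,v_2+v_1^2)$ preserves area and turns $D_p$ into an ellipse, whence
\[
I=\frac{\pi}{\sqrt{1-\xi_2}}\left(t+\frac{\xi_1^2}{4(1-\xi_2)}+\frac{\xi_2^2}{4}\right).
\]

Steiner's Roman surface $x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2=x_1x_2x_3$ has the lift $(v_1,v_2,v_1v_2,1+|v|^2)$. It is strongly convex, and hence locally polynomially integrable, near the point $(1/3,1/3,1/3)$.
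\end{example}

\begin{theorem}\label{counter}
For every odd $n\ge3$ there is a closed unbounded convex set $K\subset\R^n$ with the following properties. Its boundary is analytic, strongly convex, and lies on an irreducible algebraic hypersurface of degree $2^{n-1}$. For every $a\in\partial K$, the function $A(a,s)$ is a polynomial on the whole half-line $s>0$. In particular, Conjecture \ref{conj} is false.
\end{theorem}

\begin{proof}
Define a polynomial automorphism of $\R^d$ and a polynomial $\vp$ by
\[
u_1=v_1,\qquad u_j=v_j+v_{j-1}^2\quad(2\le j\le d),\qquad \vp(u)=|v|^2 .
\]
As a polynomial in $u$, the coordinate $v_j$ has degree $2^{j-1}$. Hence the graph $x_n=\vp(u)$ is an irreducible hypersurface of degree $2^d$. It has a quadratic lift, and $\vp(u)=|u|^2+O(|u|^3)$. For small $\varepsilon>0$, the part of the graph below the level $\varepsilon$ is therefore strongly convex and satisfies $(*)$, and the set $K_0=\{x:\vp(u)\le x_n<\varepsilon\}$ is convex.

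Let $K$ be the image of $K_0$ under the projective map $x\mapsto x/(\varepsilon-x_n)$. The set $K$ is convex. It is closed because the base $x_n=\varepsilon$ is sent to infinity. Its boundary is the image of the above part of the graph, so it has the same degree and satisfies $(*)$ by Corollary \ref{proj}.

The tangent hyperplane at $a\in\partial K$ meets $K$ only at $a$. Hence all parallel sections of $K$ are compact, and for $s>0$ the cutting hyperplanes are transversal to $\partial K$. It follows that $A(a,\cdot)$ is analytic on $(0,\infty)$. Being a polynomial near $0$, it is a polynomial everywhere.
\end{proof}

\section{From Smooth to Algebraic Hypersurfaces}

\subsection{Orders of Vanishing}

For a real polynomial $P$ on $\R^n$, let $\ord_aP$ be the order of vanishing of $P(u,\vp(u))$ at $u=a$. We are interested in estimates of the form
\begin{equation}\label{zero}
\ord_aP=\infty\quad\text{or}\quad\ord_aP\le\alpha m+\beta\qquad(\deg P\le m,\ m\ge1),
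\end{equation}
where the positive integers $\alpha$ and $\beta$ do not depend on $a$, $m$, or $P$.

\begin{lemma}\label{order}
{\rm (i)} If $\hat I(a,\cdot)$ is a polynomial of degree at most $d$ for every $a\in B$, then \eqref{zero} holds on $B$ with $\alpha=2$ and $\beta=d/2$.

\noindent{\rm (ii)} If $\hat I(a,\cdot)$ is algebraic for every $a\in B$, then every nonempty open subset $O$ of $B$ contains a ball on which \eqref{zero} holds for some $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Let $k=\ord_aP<\infty$. We may assume that $k+d/2\ge2m$, since otherwise $k<2m$. Let $\tilde P$ be the form of degree $m$ with $\tilde P(x,1)=P(x)$, and put $Z=\tilde P(\partial_p)^2I$. By Lemma \ref{mom}, $Z=\partial_s^{2m}I_{g^2}$ on the slice $p_n=-1$, where $g=\tilde P(X^0)$. Therefore
\begin{equation}\label{ordZ}
\hat Z(a,\cdot)\ne0,\qquad \ord_{s=0}\hat Z(a,\cdot)=k+d/2-2m .
\end{equation}
It remains to bound the order of $\hat Z$ from above.

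(i) The function $\partial_t^nI$ vanishes to infinite order along $s=0$. Hence so does $\partial_t^nZ=\tilde P(\partial_p)^2\partial_t^nI$. Thus $\hat Z(a,\cdot)$ is a nonzero polynomial of degree at most $d$, and \eqref{ordZ} gives $k\le2m+d/2$.

(ii) We first find an equation for $\hat I$ that depends smoothly on $a$. Let $E_{D,l}$ be the set of all $a\in O$ for which $\Psi(s,\hat I(a,s))=0$ with some nonzero polynomial $\Psi(s,w)$ of total degree at most $D$ and of degree at most $l$ in $w$. These sets are closed in $O$ and cover it. By Baire's theorem, one of them has an interior point. Choose such a set with $l$ minimal.

The equation $\Psi(s,\hat I)=0$ is a linear system for the finitely many coefficients of $\Psi$, with entries smooth in $a$. Take a point where its rank is maximal over the interior of $E_{D,l}$. The rank is constant near that point, so there is a nowhere vanishing solution $\Psi(a;s,w)$ which is smooth in $a$. The polynomial $\Psi_w=\partial\Psi/\partial w$ is nonzero for each $a$. By the minimality of $l$, the series $\Psi_w(a;s,\hat I)$ is nonzero at some point, and hence on a ball $B'$. We work on $B'$.

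Implicit differentiation and induction show that every derivative $y$ of $\hat I$ of order $r\ge1$ in the variables $(a,s)$ satisfies
\[
\Psi_w(a;s,\hat I)^{2r-1}\,y=G_y(a;s,\hat I),
\]
where $G_y$ is a polynomial in $(s,w)$ of degree at most $(2r-1)D$ with coefficients smooth in $a$. By \eqref{coord} and Euler's identity, each $\partial_{p_j}$ acts on homogeneous functions, restricted to $p_n=-1$, as a first order operator in $(a,s)$ whose coefficients are affine in $s$. Thus $Z$ is a combination of derivatives of $I$ of order at most $2m$, with coefficients of degree at most $2m$ in $s$. Consequently, for fixed $a\in B'$,
\[
\Psi_w(a;s,\hat I)^{4m}\,\hat Z=G(s,\hat I),\qquad \deg G\le(4D+2)m .
\]
The left-hand side is a nonzero series. The formal branch $w=\hat I(a,s)$ lies on an irreducible plane curve of degree at most $D$, on which $G$ does not vanish identically. By B\'ezout's theorem,
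\[
\ord_{s=0}\hat Z\le\ord_{s=0}G(s,\hat I)\le D(4D+2)m .
\]
Together with \eqref{ordZ}, this proves (ii).
\end{proof}

\subsection{The Equation of the Hypersurface}

\begin{lemma}\label{alg}
If \eqref{zero} holds on a ball $B$, then $F(u,\vp(u))\equiv0$ on $B$ for some nonzero polynomial $F$ of degree at most $\alpha^d$.
\end{lemma}

\begin{proof}
The set $J_a=\{P:\ord_aP=\infty\}$ is the kernel of a homomorphism from $\R[x]$ to a ring of formal power series, and so it is a prime ideal. By \eqref{zero}, the polynomials of degree at most $m$ span, modulo $J_a$, a space of dimension at most
\begin{equation}\label{hilb}
\binom{\alpha m+\beta+d}{d}=\frac{\alpha^dm^d}{d!}+O(m^{d-1}).
\end{equation}
Hence $J_a\ne0$. Since $J_a$ contains no nonzero polynomial in $x_1,\dots,x_d$ alone, it has height one. Thus it is generated by an irreducible polynomial $F_a$, of degree $e(a)$ say. The dimension just considered equals $e(a)m^d/d!+O(m^{d-1})$, and \eqref{hilb} gives $e(a)\le\alpha^d$.

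It remains to show that $J_a$ is constant along every segment $a=a(\theta)$ in $B$. We make two observations.

First, let $a_i\to a$, and normalize $F_{a_i}$ to have unit norm. By continuity of the derivatives of $\vp$, every limit point of the sequence $F_{a_i}$ belongs to $J_a$ and is divisible by $F_a$. Hence $e$ is lower semicontinuous. Moreover, by irreducibility, if $J$ is constant on an interval, then it is constant on the closure of that interval.

Second, if $e$ is constant on an interval, then so is $J$. Indeed, by \eqref{zero}, the line $\R F_{a(\theta)}$ is the kernel of the map that sends a polynomial $P$ of degree at most $e$ to the jet of $P(u,\vp(u))$ of order $\alpha e+\beta$ at $a(\theta)$. This map has constant rank, so locally we can choose a generator $F_\theta$ which is smooth in $\theta$. Differentiating the identities
\[
\partial_u^\mu\,[F_\theta(u,\vp(u))]\big|_{u=a(\theta)}=0\qquad\text{for all multi-indices }\mu,
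\]
we find that $dF_\theta/d\theta\in J_{a(\theta)}$. Thus $dF_\theta/d\theta$ is proportional to $F_\theta$, and the line $\R F_\theta$ is constant.

Now suppose that the closed set $\Theta$ of points of the segment near which $J$ is not constant is nonempty. Choose $\theta_0\in\Theta$ where $e|_\Theta$ is maximal. Every complementary interval has an endpoint in $\Theta$. By the first observation, $e\le e(a(\theta_0))$ on the whole segment, with equality near $\theta_0$. By the second, $\theta_0\notin\Theta$, which is a contradiction.
\end{proof}

\section{Transition to the Complex Projective Space}\label{cplx}

In this section $M$ is strongly convex and {\it algebraic}, that is, contained in the zero set of a nonzero polynomial. By Proposition \ref{malg}, $M$ is analytic. Since it is connected, its Zariski closure $V\subset\CP^n$ is an irreducible hypersurface defined over $\R$, and every nonempty open part of $M$ is Zariski dense in $V$. By the degree of $M$ we mean that of $V$.

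\subsection{The Vanishing Cycle}

Fix a projective resolution of singularities $\nu:S\to V$ which is defined over $\R$ and is an isomorphism over the smooth part $V_{\rm reg}$. For $p\in\C^{n+1}\setminus\{0\}$, let $H_p$ be the hyperplane $p\cdot X=0$, and let $Y_p$ be the divisor $\nu^*H_p$ on $S$. We call a point $a\in M\cap V_{\rm reg}$ {\it generic} if $a$ is the only singular point of the tangent section $Y_{p_a}$. By strong convexity, this singularity is an ordinary double point.

\begin{lemma}\label{generic}
Generic points are dense in $M$.
\end{lemma}

\begin{proof}
The second fundamental form is nondegenerate, so the dual variety $V^\vee$ is a hypersurface. By generic smoothness, $\nu^{-1}(V\setminus V_{\rm reg})$ splits into finitely many smooth pieces, each of which is mapped submersively into the smooth part of an irreducible variety $V_i\subsetneq V$. If $Y_p$ is singular at a point of the $i$th piece, then $H_p$ is tangent to $V_i$, that is, $p\in V_i^\vee$. By Proposition \ref{bidual}, $V_i^\vee\ne V^\vee$, so the irreducible variety $V_i^\vee$ does not contain $V^\vee$. By the same proposition, a hyperplane that is a smooth point of $V^\vee$ touches $V_{\rm reg}$ at no more than one point. Thus the non-generic points lie in a proper algebraic subset of $V$.
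\end{proof}

Let $a$ be generic, and let $p\in\cP$ be close to $p_a$. Near $a$, the divisor $Y_p$ has the equation $v_1^2+\dots+v_d^2=s$ in the complexified Morse coordinates, with $s>0$. Hence $Y_p$ is a smooth projective variety of odd dimension $d-1$, and the boundary of the cap is its vanishing sphere. We set
\[
\gamma=[\partial D_p]\in H_{d-1}(Y_p).
\]
The vanishing cycle is called {\it trivial} if $\gamma=0$. This does not depend on the choice of $p\in\cP$ near $p_a$.

Now let $t$ vary in $p=(\xi,-1,t)$, with $\xi=\nabla\vp(a)$ fixed. The varieties $Y_p$ form a smooth projective family over the complement of a finite set $\Sigma\subset\C$. The group $\Gamma=\pi_1(\C\setminus\Sigma)$ acts on $H_{d-1}(Y_p)$.

\begin{lemma}\label{mono}
If $\gamma\ne0$, then the orbit $\Gamma\gamma$ is infinite and spans an irreducible $\Gamma$-module.
\end{lemma}

\begin{proof}
By Proposition \ref{deligne}, $H_{d-1}(Y_p)$ is a direct sum of irreducible modules. By Poincar\'e duality, one of them, say $H'$, contains a class $z$ whose intersection number $\langle z,\gamma\rangle$ is nonzero. A small loop around $s=0$ acts by the Picard--Lefschetz formula
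\[
Tz=z\pm\langle z,\gamma\rangle\,\gamma .
\]
Hence $\gamma\in H'$, and $\Gamma\gamma$ spans $H'$. Because $d-1$ is odd, $\langle\gamma,\gamma\rangle=0$, and so $T^kz=z\pm k\langle z,\gamma\rangle\gamma$. Thus $z$ has an infinite orbit. This would be impossible if $\Gamma\gamma$ were finite.
\end{proof}

\subsection{Section Volumes as Periods}

The $n$th component of $N_X\,dv$ is, up to sign, the form
\[
\omega=X_{n+1}^n\;d\Big(\frac{X_1}{X_{n+1}}\Big)\wedge\dots\wedge d\Big(\frac{X_d}{X_{n+1}}\Big).
\]
It has polynomial coefficients and is homogeneous of degree $n$. The cancellation of weights in Theorem \ref{transition} now says that
\[
\eta_p=\frac{\omega}{(p\cdot X)^n}
\]
is a regular $d$-form on all of $\CP^n\setminus H_p$, including the points with $X_{n+1}=0$. We use the same symbol for its pull-back to $S\setminus Y_p$.

For smooth $Y_p$, consider the Gysin exact sequence
\begin{equation}\label{gysin}
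H_{d+1}(S)\longrightarrow H_{d-1}(Y_p)\stackrel{\tau}{\longrightarrow}H_d(S\setminus Y_p),
\end{equation}
where the first arrow is intersection with $Y_p$ and $\tau$ is the Leray tube map. For analytic $g$, the residue formula gives $\int_{\tau\gamma}g\,du/(p\cdot X^0)=\pm2\pi i\,\partial_tI_g$. Take $g=P(X^0)$, where $P$ is a form of degree $m\ge0$, differentiate $n+m-1$ times in $t$, and use \eqref{mom1}. We obtain
\begin{equation}\label{period}
\int_{\tau\gamma}\frac{P(X)}{(p\cdot X)^m}\;\eta_p=c_m\,P(\partial_p)\,\partial_t^nI,\qquad c_m\ne0 .
\end{equation}

\begin{lemma}\label{per} Let $a$ be a generic point of $M$.

\noindent{\rm (i)} If $\hat I(a,\cdot)$ is algebraic, then it is a polynomial of degree at most $d$.

\noindent{\rm (ii)} The vanishing cycle at $a$ is trivial if and only if $\partial_t^nI=0$ for all $p\in\cP$ near $p_a$.
\end{lemma}

\begin{proof}
(i) For $z\in H_{d-1}(Y_p)$, let $\Pi z$ be the germ of the holomorphic function $t\mapsto\int_{\tau z}\eta_p$. Since $\eta_p$ is regular on $S\setminus Y_p$, the linear map $\Pi$ is well defined. It takes the action of $\Gamma$ to analytic continuation. By \eqref{period} and Lemma \ref{mom}(ii), $\Pi\gamma=c_0\,\partial_t^nI$ is an algebraic function of $t$, so it has finitely many continuations. If $\Pi\gamma\ne0$, then $\Pi$ is injective on the irreducible module spanned by $\Gamma\gamma$. Then $\Gamma\gamma$ is finite, contrary to Lemma \ref{mono}. Hence $\partial_s^nI(a,s)=0$ for small $s$.

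(ii) If $\gamma=0$, we apply \eqref{period} with $P=1$. Conversely, let $\partial_t^nI=0$ near $p_a$. Then all integrals \eqref{period} vanish. The functions $P(X)/(p\cdot X)^m$ are precisely the polynomials on the affine space $\CP^n\setminus H_p$. Let $F(X)=0$ be the equation of $V$, and put
\[
W=\{X\in V\setminus H_p:\ \partial F/\partial X_n\ne0\}\subset V_{\rm reg}.
\]
The derivative $\partial F/\partial X_n$ does not vanish at $a$. Hence, for $p$ close to $p_a$, a thin tube around $\partial D_p$ lies in $W$. By Lemma \ref{forms}, applied with $\eta=\eta_p$, this tube is annihilated by every class in $H^d(S\setminus Y_p,\C)$. Thus $\tau\gamma=0$. By \eqref{gysin}, $\gamma$ is cut out by a homology class of $S$ and is therefore fixed by $\Gamma$. Lemma \ref{mono} gives $\gamma=0$.
\end{proof}

\section{Characterization Theorems}

\subsection{Arbitrary Odd Dimension}

\begin{theorem}\label{main}
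Let $n\ge3$ be odd, and let $M\subset\R^n$ be a connected strongly convex $C^\infty$ hypersurface. The following statements are equivalent.

\noindent{\rm (a)} For every $a\in M$, the Taylor series $\hat A(a,\cdot)$ is algebraic.

\noindent{\rm (b)} $M$ is locally polynomially integrable.

\noindent{\rm (c)} $M$ satisfies the projectively invariant condition $(*)$.

\noindent{\rm (d)} $M$ is algebraic, and its vanishing cycle is trivial at some (equivalently, at every) generic point.

\noindent If these statements hold, then $M$ has degree at most $2^{n-1}$. The bound is attained for every odd $n\ge3$.
\end{theorem}

\begin{proof}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are immediate. Write $\hat A(a,s)=\sum_kA_k(a)s^k$. By Lemma \ref{mom}(ii), the coefficients $A_k$ are smooth on $M$, and they are analytic where $M$ is analytic.

Assume (a). By Lemmas \ref{order}(ii) and \ref{alg}, every nonempty open subset of $M$ contains an open algebraic piece. By Lemmas \ref{generic} and \ref{per}(i), the coefficients $A_k$ with $k\ge n$ vanish on a dense subset of each such piece. By continuity, they vanish on all of $M$. Now Lemma \ref{order}(i) applies near every point. By Lemma \ref{alg}, $M$ is locally contained in algebraic hypersurfaces of degree at most $2^d$. Hence $M$ is analytic by Proposition \ref{malg}. As it is connected, one polynomial of degree at most $2^d$ vanishes on all of $M$. Finally, $I(a,s)$ is analytic up to $s=0$, so it coincides with its Taylor series there. This proves (c) and the degree bound.

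In particular, (c) implies that $M$ is algebraic. Lemma \ref{per}(ii) then gives (d) at every generic point. If (d) holds at one generic point, the same lemma shows that the analytic functions $A_k$, $k\ge n$, vanish near that point. Hence they vanish on $M$, which gives (a). The sharpness of the bound is Theorem \ref{counter}.
\end{proof}

Note that (a) imposes no condition on the way the equation depends on $a$. It holds whenever the volume of a small cap is an algebraic function of its height. Thus the theorem also covers the version of Arnold's problem for small caps in odd dimensions. Another consequence concerns the finite stationary phase expansions that motivated \cite{Ag20}.

\begin{corollary}
Let $M$ be as in Theorem \ref{main}, and let $\mathbf n$ be its inner unit normal. For $a\in M$, let $\psi$ be a smooth cut-off function with small support which equals $1$ near $a$. The asymptotic expansion of
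\[
\int_Me^{i\lambda\,\mathbf n(a)\cdot(x-a)}\,\big(\mathbf n(a)\cdot\mathbf n(x)\big)\,\psi(x)\,dS(x),\qquad\lambda\to+\infty,
\]
has finitely many nonzero terms for every $a$ if and only if $M$ is locally polynomially integrable. In this case it has at most $(n+1)/2$ terms.
\end{corollary}

\begin{proof}
The integral is the Fourier transform of a smooth compactly supported function on $[0,\infty)$ which equals $\partial_sA(a,s)$ near $0$. Its expansion is therefore $\sum_{k\ge d/2}k!\,A_k(a)\,(i/\lambda)^k$. It remains to use the equivalence of (a), (b), and (c).
\end{proof}

\subsection{Surfaces in Three-Space}

\begin{definition}
A {\it Steiner surface} is the image of a map $\CP^2\to\CP^3$ which is given by four real quadratic forms without common complex zeros and is birational onto its image. It is a surface of degree four.
\end{definition}

\begin{theorem}\label{three}
A connected strongly convex $C^\infty$ surface $M\subset\R^3$ is locally polynomially integrable if and only if it is contained in a quadric or in a Steiner surface.
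\end{theorem}

\begin{proof}
Strongly convex quadrics are covered by Theorem \ref{quad}. Let $M$ lie on a Steiner surface. The inverse of the parametrization is a real rational map. Hence $M$ has a quadratic lift near each point of a dense open subset. By Theorem \ref{quad}, the coefficients $A_k$, $k\ge3$, vanish on this subset, and so on $M$. Now Theorem \ref{main} applies.

Conversely, let $M$ be locally polynomially integrable. By Theorem \ref{main}, $M$ is algebraic, $\deg V\le4$, and the vanishing cycle is trivial. We use the notation of Section \ref{cplx} at a generic point $a$. The Riemann surface $Y_p$ is connected by Bertini's theorem. The simple closed curve $\partial D_p$ is homologous to zero and therefore separates it. The tangent section is obtained by contracting this curve. Hence
\[
Y_{p_a}=C_1+C_2,
\]
where $C_1$ and $C_2$ are smooth irreducible curves that meet only at $a$, transversally.

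The second fundamental form at $a$ is definite, so complex conjugation interchanges the two branches at $a$. Hence it interchanges $C_1$ and $C_2$. If $L$ denotes the class of $Y_p$, then
\[
C_1\cdot C_2=1,\qquad L\cdot C_i=C_i^2+1=\tfrac12\deg V\quad(i=1,2).
\]
Thus $\deg V$ equals $2$ or $4$. In the first case $V$ is a quadric.

Let $\deg V=4$. Then $C_i^2=1$ and $L\cdot C_i=2$. Since $a\in V_{\rm reg}$, the map $\nu$ takes $C_1$ birationally onto a conic, and so $C_1\cong\CP^1$. By Proposition \ref{rational}, the surface $S$ is rational. Further,
\[
L^2>0,\qquad L\cdot(C_1-C_2)=0,\qquad (C_1-C_2)^2=0 .
\]
By the Hodge index theorem, $C_1$ and $C_2$ are numerically equivalent. On a rational surface they are then linearly equivalent, and $L\sim2C_1$.

Because $H^1(S,\cO_S)=0$, the exact sequence
\[
0\to\cO_S\to\cO_S(C_1)\to\cO_{\CP^1}(1)\to0
\]
shows that $|C_1|$ is a two-dimensional linear system without base points. As $C_1^2=1$, it defines a birational morphism $b:S\to\CP^2$. We have $\cO_S(L)=b^*\cO(2)$ and $b_*\cO_S=\cO_{\CP^2}$, so all sections of $\cO_S(L)$ come from quadratic forms. Therefore $\nu=q\circ b$, where $q$ is given by four quadratic forms without common zeros and is birational onto $V$.

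Finally, conjugation preserves the system $|C_1|=|C_2|$ and induces an antiholomorphic involution of $\CP^2$. Every such involution is the standard one in suitable coordinates. In these coordinates $q$ commutes with conjugation, so the four forms become real after multiplication by a common constant. Thus $V$ is a Steiner surface.
\end{proof}

\begin{remark}
In Theorem \ref{three}, strong convexity may be weakened to strict convexity. Indeed, at a point of a smooth strictly convex surface where the Gaussian curvature vanishes, $A(a,s)\to0$ and $A(a,s)/s\to\infty$ as $s\to0$, so $A(a,\cdot)$ is not a polynomial. The locally polynomially integrable strictly convex surfaces are therefore exactly the positively curved pieces of quadrics and Steiner surfaces.
\end{remark}

\section{Conclusion and Open Problems}

Local polynomial integrability is defined by parallel sections, yet it is a projective property. The degree $2$ predicted by Conjecture \ref{conj} has to be replaced by the bound $2^{n-1}$. For $n=3$ we have a complete list of surfaces. For $n\ge5$, Theorem \ref{main} gives a necessary and sufficient condition, but not a list. We do not know whether every example of the maximal degree $2^{n-1}$ has a quadratic lift.

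One can also measure the sections by spherical or hyperbolic volume. By the formulas of \cite{Ru}, this amounts to inserting the weight $(1\pm|x|^2)^{-n/2}$ in the Euclidean Radon transform. For odd $n$ this weight is two-valued in the complex domain. It would be interesting to find the analogue of Theorem \ref{three} for surfaces whose small sections have algebraic area in this sense.

\section{Appendix. Some Facts from Algebraic Geometry}

For the Picard--Lefschetz formula, the tube map, and the residue formula, we refer to \cite{V02}. The following known results were also used.

\begin{proposition}\label{malg} {\rm \cite[Chapter VI, Proposition 3.11]{Ma}}
A $C^\infty$ hypersurface in $\R^n$ contained in the zero set of a nonzero polynomial is real analytic.
\end{proposition}

\begin{proposition}\label{bidual} {\rm \cite[Chapter 1, Theorem 1.1]{GKZ}}
For an irreducible variety $V\subsetneq\CP^n$, one has $(V^\vee)^\vee=V$. If $a$ is a smooth point of $V$ and $H$ is a smooth point of $V^\vee$, then $H$ is tangent to $V$ at $a$ if and only if $a$, viewed as a hyperplane of the dual space, is tangent to $V^\vee$ at $H$.
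\end{proposition}

\begin{proposition}\label{deligne} {\rm \cite[Th\'eor\`eme 4.2.6]{De}}
For a smooth projective family over a smooth connected complex algebraic variety, the monodromy representation on the rational homology of a fiber is semisimple.
\end{proposition}

\begin{proposition}\label{rational} {\rm \cite[Chapter V, Proposition 4.3]{BHPV}}
A smooth projective surface containing a smooth rational curve with positive self-intersection is rational.
\end{proposition}

The next statement is the decomposition theorem \cite[Th\'eor\`eme 6.2.5]{BBD}, translated by the Riemann--Hilbert correspondence; see \cite{HTT} for this language. We write $\cD$ for the Weyl algebra of $\C^n$, $\omega_U$ for the canonical sheaf of $U$, and $f_+$ for the derived direct image of right $\cD$-modules.

\begin{proposition}\label{decomp}
If $U$ is a smooth variety and $f:U\to\C^n$ is proper, then $f_+\omega_U$ is isomorphic, in the derived category, to a finite direct sum of shifts of simple right $\cD$-modules.
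\end{proposition}

We deduce from it the fact needed in Lemma \ref{per}.

\begin{lemma}\label{forms}
Let $V'\subset\C^n$ be an irreducible algebraic hypersurface, and let $\nu:U\to V'$ be a resolution of singularities. Let $h$ be a polynomial such that $W=V'\cap\{h\ne0\}$ is nonempty and $\nu$ is an isomorphism over $W$. Let $\eta$ be a nonzero regular $d$-form on $W$. Then every class in the image of the restriction map $H^d(U,\C)\to H^d(W,\C)$ is represented by a form $P\eta$, where $P$ is a polynomial.
\end{lemma}

\begin{proof}
Let $j:W\to\C^n$ be the inclusion, and put $\mathcal N=j_+\omega_W$. Since $W$ is smooth and closed in the affine set $\{h\ne0\}$, the complex $\mathcal N$ is a single right $\cD$-module. It contains the regular $d$-forms on $W$, and $h$ acts on it invertibly. By Kashiwara's equivalence, its restriction to $\{h\ne0\}$ is simple. Hence every nonzero submodule becomes equal to $\mathcal N$ after inverting $h$, and any two nonzero submodules have nonzero intersection. It follows that every simple submodule of $\mathcal N$ is contained in $\eta\cD$.

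Restriction from $U$ to $W$ gives a morphism $\nu_+\omega_U\to\mathcal N$. By the algebraic de Rham theorem, its direct image to a point, in degree zero, is the restriction map
\[
H^d(U,\C)\longrightarrow H^d(W,\C)=\mathcal N\Big/\sum_i\mathcal N\partial_i .
\]
Under the last identification, a $d$-form on $W$ represents its de Rham class.

Decompose $\nu_+\omega_U$ by Proposition \ref{decomp}. Over $\{h\ne0\}$ this complex is a simple module in degree zero. Hence exactly one summand $\mathcal L$ is nonzero there, and it is not shifted. By adjunction for the open set $\{h\ne0\}$, the other summands admit no nonzero morphisms to $\mathcal N$. The image of $\mathcal L$ in $\mathcal N$ is simple, and so it lies in $\eta\cD$. Since
\[
\eta\cD\subset\C[x]\,\eta+\sum_i\mathcal N\partial_i,
\]
the lemma follows.
\end{proof}

\end{document}
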